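\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\bn}{\mathbb{B}_n}
\newcommand{\sn}{\mathbb{S}_n}
\newcommand{\bert}{L^2_{a,t}(\mathbb{B}_n)}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bp}{\bar\partial}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\Sch}{\mathcal{S}}

\title{Trace Formula of Semicommutators for All Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the trace formula of Tang, Wang and Zheng for semicommutators of Toeplitz operators on the unit ball of $\mathbb{C}^n$, for every weight $t>-1$ and for the Hardy space. It was known for $t>2n-3$, under four pointwise inequalities on the symbols. We keep only the first inequality and weaken it to a Dini condition, which is optimal for all $n\geq2$ and $t>-1$. We also treat symbols of low regularity and give an application to Hankel operators.
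\end{abstract}

\section{Introduction}

Traces of commutators of Toeplitz operators can often be read off from the symbols. The model result is the formula of Helton and Howe \cite{HH} on the unit disk,
\[
\Tr[T_f,T_g]=\frac1{2\pi i}\int_{\mathbb D}\mathrm df\wedge\mathrm dg .
\]
Tang, Wang and Zheng \cite{TWZ} found a counterpart for the semicommutator
\[
S_t(f,g)=T^{(t)}_fT^{(t)}_g-T^{(t)}_{fg}=-H^{(t)*}_{\bar f}H^{(t)}_g .
\]
Here $T^{(t)}_f$ and $H^{(t)}_f$ are the Toeplitz and Hankel operators on the weighted Bergman space $\bert$, $t>-1$. We let $t=-1$ stand for the Hardy space. All symbols in this paper are bounded.

For $z,w\in\bn$, with $\varphi_z$ the M\"obius involution exchanging $0$ and $z$, we abbreviate
\[
x=1-|z|^2,\qquad y=1-|w|^2,\qquad p=1-\la z,w\ra,\qquad s=|\varphi_z(w)|^2 .
\]
Let $m$ be Lebesgue measure and $\mathrm d\tau=x^{-n-1}\mathrm dm$. Double integrals are over $\bn\times\bn$. To the symbols $f,g$ we attach
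\begin{gather*}
F=\sum_i\partial_if(z)(z_i-w_i),\qquad G=\sum_j\bp_jg(w)\overline{(z_j-w_j)},\qquad A=FG,\\
\Gamma(f,g)(z)=x\sum_{i,j}(\delta_{ij}-z_i\bar z_j)\,\partial_if(z)\bp_jg(z),\qquad
L_zf(\xi)=\sum_{i,j}\partial_i\bp_jf(z)\xi_i\bar\xi_j .
\end{gather*}
The invariant length of $\bp g$ is $|\bp g|_*=\Gamma(\bar g,g)^{1/2}$.

Condition 1 of \cite{TWZ} asks that $f,g\in\CC^1(\overline{\bn})$ and $|A|\leq Cs|p|^{n+\epsilon}$ for some $\epsilon>0$. Their Condition 2 adds $f,g\in\CC^2(\overline{\bn})$ and three inequalities on the Levi forms $L_zf$, $L_wg$. For $t>2n-3$, \cite[Theorem 1.2]{TWZ} shows that $S_t(f,g)$ is in the trace class $\Sch^1$ under Condition 1. Under Condition 2 it also gives the trace and its asymptotics as $t\to\infty$. When $n\geq2$, this range of $t$ excludes the unweighted Bergman space. We remove both the restriction on $t$ and Condition 2.

Call $\omega:[0,\infty)\to[0,\infty)$ a \emph{modulus} if it is continuous and nondecreasing. We say that $f,g$ satisfy {\bf Condition D} if $f,g\in\CC^1(\overline{\bn})$ and
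\begin{equation}\label{eq:D}
|A(z,w)|\leq s\,|p|^n\,\omega(|p|),\qquad z,w\in\bn,
\end{equation}
for a modulus with $\int_0^1\omega(r)\,\mathrm dr/r<\infty$. Condition 1 is the case $\omega(r)=Cr^\epsilon$.

Put $c_t=\pi^{-n}(t+1)\cdots(t+n)$ and $\kappa_t=\frac1n\frac{\mathrm d}{\mathrm dt}c_t$. For $t>-1$ let
\[
I_t(s)=\int_s^1r^{n-1}(1-r)^t\dd r,\qquad \Psi_t(s)=c_t^2\int_s^1\frac{I_t(r)}{r(1-r)}\dd r,
\]
and let $\Psi_{-1}$ be the constant $((n-1)!/\pi^n)^2$. For $t\geq-1$ define
\[
\rho_{n,t}(s)=s^{-n-1}\int_s^1\frac1{r(1-r)}\int_r^1\Psi_t(u)\dd u\dd r .
\]
Fix a smooth nondecreasing $\eta$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$, and set $\chi_k(z)=\eta(k(1-|z|^2))$.

\begin{thm}\label{thm:main}
Let $n\geq1$ and $t\geq-1$, and let $f,g$ satisfy Condition D.
\begin{enumerate}
\item[(1)] $S_t(f,g)$ is in the trace class, and, with absolute convergence,
\begin{equation}\label{eq:first}
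\Tr S_t(f,g)=-\iint\Psi_t(s)\frac{A(z,w)}{s^np^n\bar p^{\,n+2}}\dd m(z,w).
\end{equation}
\item[(2)] $\Gamma(f,g)\in L^1(\tau)$. If $f,g$ are of class $\CC^2$ in the open ball, then
\begin{equation}\label{eq:second}
\begin{split}
\Tr S_t(f,g)={}&-\kappa_t\int_{\bn}\Gamma(f,g)\dd\tau\\
&+\lim_{k\to\infty}\iint\chi_k(z)\chi_k(w)\rho_{n,t}(s)\frac{L_zf(z-w)L_wg(z-w)}{|p|^{2n+2}}\dd m(z,w).
\end{split}
\end{equation}
\item[(3)] Without any assumption on second derivatives,
\begin{equation}\label{eq:limit}
\lim_{t\to\infty}t^{1-n}\Tr S_t(f,g)=-\frac1{\pi^n}\int_{\bn}\Gamma(f,g)\dd\tau .
\end{equation}
\end{enumerate}
\end{thm}

The Dini condition cannot be relaxed. In particular, $\epsilon=0$ is not allowed in Condition 1.

\begin{thm}\label{thm:sharp}
Let $n\geq2$ and let $\omega$ be any modulus with $\int_0^1\omega(r)\,\mathrm dr/r=\infty$. There is a real $g\in\CC^1(\overline{\bn})$ such that \eqref{eq:D} holds with $f=g$, while $S_t(g,g)\notin\Sch^1$ for every $t>-1$.
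\end{thm}

Next we replace the pointwise bound by a bound on averages. In Section \ref{sec:pre} we fix a family of Carleson boxes $Q$, with about $2^{jn}$ boxes of size $\delta_Q=2^{-j}$ for each $j\geq0$. Let $\gamma=t+2$ if $t>-1$ and $\gamma=0$ if $t=-1$. For a kernel $B$ and $\alpha\geq0$ put
\begin{gather*}
\|a\|_Q^2=\delta_Q^{-n-1}\int_Q|a|^2(x/\delta_Q)^\gamma\dd m,\\
N_t(B,\alpha)=\sum_Q\inf\big\{\|a\|_Q\|b\|_Q:\ |B(z,w)|\leq s^\alpha a(z)b(w)\text{ a.e. on }Q\times Q\big\}.
\end{gather*}
For $t>-1$, let $\lambda_t$ be the probability measure $c_tx^t\mathrm dm$. Let $W_t$ consist of the bounded $g$ whose distributional derivative $\bp g$ is a function with $|\bp g|_*\in L^2(\lambda_t)$. Let $W_{-1}=\CC^1(\overline{\bn})$.

\begin{thm}\label{thm:general}
Let $t\geq-1$, $\bar f,g\in W_t$ and $N_t(A,1)<\infty$. Then all conclusions of Theorem \ref{thm:main} hold, and $\|S_t(f,g)\|_{\Sch^1}\lesssim N_t(A,1)$.
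\end{thm}

For trace class membership no derivatives are needed. Let $D(z,r)=\{w:|\varphi_z(w)|<r\}$ and
\[
O_g(z)^2=\inf_{h\text{ holomorphic}}\int_{D(z,1/2)}|g-h|^2\dd\tau,\qquad
\la u\ra_Q^2=\frac1{\lambda_t(Q)}\int_Q|u|^2\dd\lambda_t ,
\]
where $h$ is only required to be holomorphic on $D(z,1/2)$.

\begin{thm}\label{thm:rough}
For $t>-1$ and arbitrary $f,g\in L^\infty(\bn)$,
\[
\|S_t(f,g)\|_{\Sch^1}\lesssim\sum_Q\la O_{\bar f}\ra_Q\la O_g\ra_Q .
\]
If $f=\bar g$, the two sides are comparable.
\end{thm}

When $f=\bar g$, the limit formula \eqref{eq:limit} holds for every bounded symbol, with $+\infty$ allowed as the limit of the norms (Corollary \ref{cor:hankel}).

\begin{rem}
For $t>-1$, the function $\rho_{n,t}$ and the first term of \eqref{eq:second} are those of \cite[Theorem 1.2]{TWZ}; see Lemmas 5.4 and 5.5 there. The cutoffs $\chi_k$ can be dropped whenever the double integral converges absolutely. Condition 2 includes the bound $|L_zf(z-w)L_wg(z-w)|\leq Cs^2|p|^{n+\epsilon}$, which gives absolute convergence by Lemma \ref{lem:int} with $\alpha=2$. So Theorem \ref{thm:main} contains the earlier theorem. On the Hardy space, $\rho_{n,-1}(s)=\Psi_{-1}s^{-n-1}\ln(1/s)$.
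\end{rem}

\begin{rem}
We do not obtain a necessary and sufficient condition for an arbitrary pair of symbols. Example \ref{ex:phase} shows that no condition on $|A|$ alone can be one. We also do not claim that the Dini condition is optimal when $t=-1$.
\end{rem}

The proofs start from an integral representation of $S_t(f,g)$, given in Section \ref{sec:ibp}. The restriction $t>2n-3$ arose from applying Schur's test to its kernel. In Section \ref{sec:class} we use instead that $A$ has rank at most $(n+1)^2$, so that its trace norm on each box is controlled by its Hilbert--Schmidt norm. Away from the diagonal, the rest of the kernel is a Schur multiplier on each box. Section \ref{sec:trace} proves the trace formulas. Condition 2 is avoided there by moving all derivatives onto the kernel and the cutoffs. Section \ref{sec:app} contains Theorem \ref{thm:sharp}, applications and an example.

Several ingredients come from earlier work. For $t>-1$ and symbols with bounded gradients, the representation in Lemma \ref{lem:rep}(a) is \cite[Lemma 5.1]{TWZ}; formulas of this type go back to Charpentier \cite{Ch}. The companion paper \cite{TWZ2} uses such formulas for products and antisymmetrizations of semicommutators. Combining a Whitney decomposition with a Fourier expansion of the kernel is a method of Rochberg and Semmes \cite{RS}, and our use of cutoffs follows Gaffney \cite{Ga}. The function $O_g$ and the associated splitting of symbols are due to Luecking \cite{Lu} and Li and Luecking \cite{LL}. The case $f=\bar g$ of Theorem \ref{thm:rough} is the weighted form of their Hilbert--Schmidt criterion; the new part is the estimate for pairs. For Schatten class products of Hankel operators on the circle, see \cite{VI,XZ}.

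\section{Preliminaries}\label{sec:pre}

This section fixes notation and proves the integral estimates used later. We refer to \cite{Ru,Zhu} for standard facts about the ball.

Let $\sigma$ be the normalized surface measure on $\sn=\partial\bn$, and put $\lambda_{-1}=\sigma$ and $\nu=n+1+t$. The space $\bert$ is the closure of the holomorphic polynomials in $L^2(\lambda_t)$, and its reproducing kernel is $K_w(z)=p^{-\nu}$. Powers of $p$ are principal, which makes sense as $\operatorname{Re}p>0$. With $P$ the projection onto $\bert$, we have $T_fh=P(fh)$ and $H_fh=fh-P(fh)$. We drop the index $t$ when it is fixed. Constants in $\lesssim$ and $\approx$ may depend on $n$ and $t$, but never on the box.

Let $P_z$ be the orthogonal projection of $\mathbb C^n$ onto $\mathbb Cz$, and $M_z=xP_z+x^{1/2}(I-P_z)$. We write $a\cdot b=\sum a_ib_i$.

\begin{lem}\label{lem:mob}
\begin{enumerate}
\item[(1)] $1-s=xy/|p|^2$ and $x,y\leq2|p|$. If $s\leq3/4$, then $x\approx y\approx|p|$. Both $|p|^{1/2}$ (on $\overline{\bn}$) and $s^{1/2}$ satisfy the triangle inequality.
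\item[(2)] If $\zeta=\varphi_z(w)=s^{1/2}\xi$ with $\xi\in\sn$, then
\[
z-w=\frac{\bar p}xM_z\zeta,\qquad \frac{\mathrm dm(w)}{|p|^{2n+2}}=\frac{\mathrm dm(\zeta)}{x^{n+1}}=\frac{\pi^n}{(n-1)!}\frac{s^{n-1}\dd s\dd\sigma(\xi)}{x^{n+1}} .
\]
\item[(3)] $|F|\leq s^{1/2}|p|\,|\bp\bar f(z)|_*/x$, \ $|G|\leq s^{1/2}|p|\,|\bp g(w)|_*/y$, \ and $|z-w|^2\lesssim s|p|$.
\item[(4)] $\int_{\sn}(\partial f(z)\cdot M_z\xi)(\bp g(z)\cdot\overline{M_z\xi})\dd\sigma(\xi)=\frac1n\Gamma(f,g)(z)$.
\end{enumerate}
\end{lem}

\begin{proof}
Parts (1) and (2) are standard; see also \cite[Section 2]{TWZ}. The matrix $M_zM_z^*$ has entries $x(\delta_{ij}-z_i\bar z_j)$. This gives (4) and, with (2), the bound for $F$. The bound for $G$ is symmetric. The last inequality follows from (2) if $s\leq3/4$, and from $|z-w|^2\leq2|p|$ otherwise.
\end{proof}

By (1), (2) and the Cauchy--Schwarz inequality, for nonnegative $\theta,a,b$,
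\begin{equation}\label{eq:schur}
\iint_{s\leq3/4}\theta(s)s^{1-n}a(z)b(w)\dd\tau(z)\dd\tau(w)\lesssim\|\theta\|_{L^1(0,3/4)}\|a\|_{L^2(\tau)}\|b\|_{L^2(\tau)} .
\end{equation}

For each $\delta=2^{-j}$, $j\geq0$, choose a maximal subset of $\sn$ whose distinct points satisfy $|1-\la\zeta,\zeta'\ra|\geq\delta$. Each point $\zeta$ of this set is the center of a \emph{box}
\[
Q=\{z\in\bn:|1-\la z,\zeta\ra|<25\delta\},\qquad\delta_Q=\delta .
\]
Boxes are indexed by their size and center. There are $\lesssim\delta^{-n}$ boxes of size $\delta$, they have bounded overlap, and $\int_Qx^b\dd m\approx\delta^{n+1+b}$ for $b>-1$. On $Q\times Q$ we have $|p|\leq100\delta$ and $x,y\leq50\delta$.

If $1-|z|\leq4\delta$, then $z$ is within $3\sqrt\delta$ of some center, in the distance $|p|^{1/2}$. Hence $\{1-|z|\leq4\delta\}$ splits into disjoint Borel sets $E_Q\subset Q$, $\delta_Q=\delta$, such that $z\in E_Q$ and $|p|\leq4\delta$ imply $w\in Q$. Choose $\psi\in\CC_c^\infty(1,4)$, $\psi\geq0$, with $\sum_{j\geq0}\psi(2^jr)=1$ for $0<r\leq2$. Since $1-|z|\leq|p|$, the functions
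\[
\psi_Q(z,w)=1_{E_Q}(z)\,\psi(|p|/\delta_Q)
\]
sum to $1$ on $\bn\times\bn$, and $\psi_Q$ vanishes off $Q\times Q$. For $t>-1$, summing a geometric series gives $\sum_{Q\ni z}\lambda_t(Q)^{-1}\approx x^{-\nu}$. Thus, for $u\geq0$,
\begin{equation}\label{eq:sum}
\sum_Q\frac1{\lambda_t(Q)}\int_Qu\dd\lambda_t\approx\int_{\bn}u\dd\tau .
\end{equation}
Also, for $t>-1$, the choices $a=100\delta_Qu/x$ and $b=100\delta_Qv/y$ show that
\begin{equation}\label{eq:prod}
|B|\leq s^\alpha\frac{|p|^2}{xy}u(z)v(w)\quad\Longrightarrow\quad N_t(B,\alpha)\lesssim\sum_Q\la u\ra_Q\la v\ra_Q .
\end{equation}

Put $\beta=2t+2-\gamma$, so that $\beta=t$ if $t>-1$ and $\beta=0$ if $t=-1$. For $\theta\geq0$ on $(0,1)$ let
\[
[\theta]_t=\int_0^{3/4}\theta(s)\dd s+\sup_{s>3/4}\frac{\theta(s)}{(1-s)^{t+1}} .
\]

\begin{lem}\label{lem:int}
If $|B|\leq s^\alpha a(z)b(w)$ a.e.\ on $Q\times Q$, then
\[
\iint\psi_Q\,\theta(s)\frac{|B|}{s^{n-1+\alpha}|p|^{2n+2}}\dd m(z,w)\lesssim[\theta]_t\|a\|_Q\|b\|_Q .
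\]
Consequently the same integral without $\psi_Q$ is $\lesssim[\theta]_tN_t(B,\alpha)$.
\end{lem}

\begin{proof}
Where $\psi_Q\neq0$ we have $|p|\approx\delta=\delta_Q$. If also $s\leq3/4$, then $x\approx y\approx\delta$, and \eqref{eq:schur} applies. If $s>3/4$, the integrand is
\[
\lesssim[\theta]_t\,\delta^{-2n-2}(xy/\delta^2)^{t+1}a(z)b(w).
\]
Since $\beta+\gamma=2t+2$ and $\beta>-1$, the Cauchy--Schwarz inequality gives $\delta^{-n-1}\int_Qa\,(x/\delta)^{t+1}\dd m\lesssim\|a\|_Q$, and likewise for $b$.
\end{proof}

\begin{lem}\label{lem:conc}
Let $\bar f,g\in W_t$ and $N_t(A,1)<\infty$. Then $\Gamma(f,g)\in L^1(\tau)$. Suppose that $\theta_k\geq0$, $\int_0^1\theta_k\to\ell<\infty$, and $\sup_{s>\epsilon}\theta_k(s)(1-s)^{-t-1}\to0$ for every $\epsilon>0$. If $\chi(z,w)$ is bounded, Borel and continuous in $w$, then
\[
\lim_{k\to\infty}\iint\chi\,\theta_k(s)\frac A{s^np^n\bar p^{\,n+2}}\dd m(z,w)=\frac{\pi^n\ell}{n!}\int_{\bn}\chi(z,z)\Gamma(f,g)\dd\tau .
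\]
\end{lem}

\begin{proof}
We first prove the formula with $\chi\psi_Q$ in place of $\chi$. By Lemma \ref{lem:int}, the region $s>3/4$ contributes $o(1)$. In the remaining region, $z$ and $w$ lie in a fixed compact set $K\subset\bn$. Both sides are bilinear in the vector fields $\partial f$ and $\bp g$. By \eqref{eq:schur} and Lemma \ref{lem:mob}(3), they are bounded on $L^2(K)\times L^2(K)$, uniformly in $k$. So we may replace $\partial f$ and $\bp g$ by arbitrary continuous vector fields. By Lemma \ref{lem:mob}(2), the integral in $w$ is then
\[
\frac{\pi^n}{(n-1)!\,x^{n+1}}\int_0^{3/4}\theta_k(s)\int_{\sn}\chi\psi_Q\frac{p^2}{x^2}(\partial f(z)\cdot M_z\xi)(\bp g(w)\cdot\overline{M_z\xi})\dd\sigma(\xi)\dd s,
\]
where $w=\varphi_z(s^{1/2}\xi)$. As $s\to0$ we have $w\to z$ and $p\to x$. Lemma \ref{lem:mob}(4) and bounded convergence in $z$ give the formula.

Now take $\theta_k=k1_{(0,1/k)}$ and a unimodular $\chi(z)$ with $\chi\Gamma(f,g)=|\Gamma(f,g)|$. Lemma \ref{lem:int} bounds $\int\psi_Q(z,z)|\Gamma(f,g)|\dd\tau$ by a constant times the $Q$-th term of $N_t(A,1)$. Hence $\Gamma(f,g)\in L^1(\tau)$. For general $\theta_k$ and $\chi$, the same lemma lets us sum over $Q$ by dominated convergence.
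\end{proof}

We call $\theta\geq0$ a \emph{profile} if $\theta\in L^1(0,1)$ and $\theta(s)(1-s)^{-t-1}$ is smooth on $(0,1]$.

\begin{lem}\label{lem:psi}
\begin{enumerate}
\item[(1)] For $t\geq-1$, $\Psi_t$ is a profile, and $\frac{\pi^n}{n!}\int_0^1\Psi_t=\kappa_t$.
\item[(2)] $\Psi_t\to\Psi_{-1}$ pointwise as $t\downarrow-1$, and $\Psi_t(s)\leq C_n\ln(e/s)$ for $-1<t\leq0$.
\item[(3)] $\Psi_t(s)\leq c_t^2s^{-1}(1-s)^{t+1}$ for $t\geq0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $t>-1$. Two linear substitutions give
\[
\Psi_t(s)=c_t^2(1-s)^{t+1}\int_0^1\!\!\int_0^1\frac{(1-(1-s)uv)^{n-1}}{1-(1-s)u}(uv)^t\dd u\dd v .
\]
This shows the smoothness and (3). It also shows (2), because $c_t/(t+1)\to(n-1)!/\pi^n$ and the probability measures $(t+1)u^t\mathrm du$ concentrate at $0$. For the bound in (2), split the integral at $u=1/2$. Finally $I_t(0)=(n-1)!/(\pi^nc_t)$, so by Fubini's theorem
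\[
\int_0^1\Psi_t=c_t^2\int_0^1r^{n-1}(1-r)^t\ln\frac1{1-r}\dd r=-c_t^2\frac{\mathrm d}{\mathrm dt}I_t(0)=\frac{n!}{\pi^n}\kappa_t .
\]
For $t=-1$, part (1) follows from $\kappa_{-1}=(n-1)!/(n\pi^n)$.
\end{proof}

\section{Integration by Parts}\label{sec:ibp}

We integrate by parts along the complex line through $z$ and $w$. Let
\[
U=\sum_i(z_i-w_i)\partial_{z_i},\qquad V=\sum_j\overline{(w_j-z_j)}\,\bp_{w_j},
\]
so that $F=Uf(z)$ and $G=-Vg(w)$. We have $U\bar p=V\bar p=0$ and
\[
Up=p-y,\qquad Ux=x-\bar p,\qquad Vp=p-x,\qquad Vy=y-\bar p .
\]
From $1-s=xy/(p\bar p)$ it follows that
\begin{equation}\label{eq:UV}
Us=\frac{sy}p,\qquad Vs=\frac{sx}p,\qquad U(sp)=V(sp)=sp .
\end{equation}
The conjugate fields $\bar U,\bar V$ satisfy the conjugate identities. For fixed $w$, the divergence theorem gives
\begin{equation}\label{eq:ibp}
\int\phi_1\,U\phi_2\dd m(z)=-\int\phi_2\,(n+U)\phi_1\dd m(z).
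\end{equation}
This holds if $\phi_1,\phi_2$ are $\CC^1$ away from $z=w$, one of them has compact support, both integrands are integrable, and $\phi_1\phi_2=o(|z-w|^{-2n})$. The same formula holds for $\bar U$, and for $V,\bar V$ in the variable $w$.

For holomorphic polynomials $h_1,h_2$, define
\[
\Lambda[\theta,B,\alpha](h_1,h_2)=\iint\theta(s)\frac{B(z,w)}{s^{n-1+\alpha}p^n\bar p^{\,1-t}}h_1(w)\overline{h_2(z)}\dd m(z,w).
\]

\begin{lem}\label{lem:rep}
The following identities hold between forms on holomorphic polynomials.
\begin{enumerate}
\item[(a)] If $t\geq-1$ and $\bar f,g\in W_t$, the form of $-S_t(f,g)$ is $\Lambda[\Psi_t,A,1]$.
\item[(b)] If $t>-1$, $f\in L^\infty$ and $g\in W_t$, it is $\Lambda[c_t^2s^{-1/2}I_t,\ \bar pf(z)G/x,\ 1/2]$.
\item[(c)] If $t>-1$ and $f,g\in L^\infty$, the form of $T_fT_g$ is $\Lambda[c_t^2s^{n-1}(1-s)^{t+1},\ \bar p^2f(z)g(w)/(xy),\ 0]$.
\end{enumerate}
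\end{lem}

\begin{proof}
Let $t>-1$, and assume first that $f,g\in\CC_c^\infty(\bn)$. The field $U$ annihilates $\bar p$, $G$ and $\overline{h_2(z)}$. Moreover $-U\Psi_t(s)=c_t^2I_t(s)\bar p/x$. By \eqref{eq:UV} and \eqref{eq:ibp},
\[
\Lambda[\Psi_t,A,1](h_1,h_2)=c_t^2\iint I_t(s)(sp)^{-n}\bar p^{\,t}x^{-1}f(z)\,G\,h_1(w)\overline{h_2(z)}\dd m(z,w).
\]
The right side is the form in (b). Fix $z$ and replace $I_t$ by $I^\epsilon(s)=I_t(s)\eta(s/\epsilon)$. Integration by parts in $w$ gives
\[
\int I^\epsilon(s)(sp)^{-n}\bar p^{\,t}x^{-1}Gh_1\dd m(w)=\int(I^\epsilon)'(s)\,s^{1-n}p^{-n-1}\bar p^{\,t}gh_1\dd m(w).
\]
Let $\epsilon\to0$. The term containing $I_t'=-s^{n-1}(1-s)^t$ tends to $-c_t^{-1}x^tP(gh_1)(z)$. By Lemma \ref{lem:mob}(2), the term containing $\eta'$ tends to
\[
\frac{\pi^nI_t(0)}{(n-1)!}x^tg(z)h_1(z)=c_t^{-1}x^tg(z)h_1(z).
\]
So the forms in (a) and (b) both equal $\la H_gh_1,\bar fh_2\ra=-\la S_t(f,g)h_1,h_2\ra$. Part (c) is the integral formula for $P$, rewritten with $1-s=xy/|p|^2$.

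We pass to general symbols. In each of the three cases $\theta$ is a profile, and by Lemma \ref{lem:mob}(3)
\begin{equation}\label{eq:Bbound}
|B|\leq s^\alpha\frac{|p|^2}{xy}u(z)v(w),
\end{equation}
where $(u,v)$ is $(|\bp\bar f|_*,|\bp g|_*)$, $(|f|,|\bp g|_*)$ and $(|f|,|g|)$, respectively. For fixed $h_1,h_2$, the integrand is therefore at most a constant times
\[
\frac{\theta(s)}{(1-s)^{t+1}}\,s^{1-n}\,\frac{x^ty^t}{|p|^\nu}\,u(z)v(w).
\]
Its integral is $\lesssim\|u\|_{L^2(\lambda_t)}\|v\|_{L^2(\lambda_t)}$. For $s\leq3/4$ this follows from \eqref{eq:schur}. For $s>3/4$ it follows because the kernel $|p|^{-\nu}$ defines a bounded operator on $L^2(\lambda_t)$ \cite[Theorem 2.10]{Zhu}. The operator sides of (a)--(c) are continuous in $(f,g)\in L^2(\lambda_t)^2$. It remains to approximate $g\in W_t$ by test functions, with $g$ and $\bp g$ both converging in $L^2(\lambda_t)$, the latter in the length $|\cdot|_*$. For this, multiply by $\chi_k$ and mollify, noting that
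\begin{equation}\label{eq:cut}
|\bp\chi_k|_*\lesssim1_{\{x\leq2/k\}} .
\end{equation}

Finally let $f,g\in\CC^1(\overline{\bn})$, and let $t\downarrow-1$ in (a). We have
\[
\la S_t(f,g)h_1,h_2\ra=\la P(gh_1),P(\bar fh_2)\ra-\la fgh_1,h_2\ra .
\]
If $f,g$ are polynomials in $z,\bar z$, this is a rational expression in finitely many moments of $\lambda_t$. Since $\lambda_t\to\sigma$ weakly, it converges to its value at $t=-1$. Uniform approximation extends this to continuous $f,g$. On the other side, Lemma \ref{lem:psi}(2) gives the majorant $C\ln(e/s)|z-w|^2s^{-n}|p|^{-n-2}$. It is integrable by Lemma \ref{lem:int}, applied with $t=-1$, $\alpha=1$ and $B=|z-w|^2|p|^n\lesssim s|p|^{n+1}$. Dominated convergence yields (a) for $t=-1$.
\end{proof}

\begin{lem}\label{lem:levi}
Let $f,g\in\CC^2(\bn)$, let $\chi\in\CC_c^\infty(\bn)$ take values in $[0,1]$, and put $e=|\bp\chi|_*$. If $\Theta\in\CC^2[0,1)$ is constant near $0$, then
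\begin{multline*}
\iint\chi(z)\chi(w)\Theta(s)\frac{L_zf(z-w)L_wg(z-w)}{s^{n+1}|p|^{2n+2}}\dd m(z,w)\\
=-\iint\Big[\chi(z)\chi(w)\big(s(1-s)\Theta'\big)'+\mathcal E\Big]\frac A{s^np^n\bar p^{\,n+2}}\dd m(z,w),
\end{multline*}
where
\[
|\mathcal E|\leq\frac{|\Theta(s)|}{1-s}e(z)e(w)+s^{1/2}|\Theta'(s)|\big(e(z)+e(w)\big).
\]
\end{lem}

\begin{proof}
Write $\Omega=(s\bar p)^{-n-1}p^{-n-1}$, $\Xi=\chi(z)\chi(w)\Theta(s)$ and $L=L_wg(z-w)$. Then
\[
\bar U\Omega=\bar V\Omega=-(n+1)\Omega,\quad\bar UF=L_zf(z-w),\quad\bar UL=L,\quad\bar VG=-L,\quad\bar VF=F .
\]
Apply \eqref{eq:ibp} first in $z$ and then in $w$:
\[
\iint\Omega\,\Xi\,L\,\bar UF=-\iint\Omega FL\,\bar U\Xi=\iint\Omega F\,(\bar U\Xi)\,\bar VG=-\iint\Omega A\,\bar V\bar U\Xi .
\]
Since $\Theta$ is constant near $0$, we have $\bar U\Xi=O(|z-w|)$ and $\bar V\bar U\Xi=O(|z-w|^2)$. In both steps, therefore, $\phi_1\phi_2=O(|z-w|^{1-2n})$ and the integrands are $O(|z-w|^{2-2n})$, so \eqref{eq:ibp} applies.

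We have $\bar Us=sy/\bar p=s(1-s)p/x$, and $\bar V$ annihilates $p$, $x$ and $\bar U\chi(z)$. Hence
\begin{align*}
\bar V\bar U\Xi={}&\chi(z)\chi(w)\frac{sp}{\bar p}\big(s(1-s)\Theta'\big)'+\Theta\,\bar U\chi(z)\,\bar V\chi(w)\\
&+\frac{s\Theta'}{\bar p}\big(x\chi(w)\bar U\chi(z)+y\chi(z)\bar V\chi(w)\big).
\end{align*}
Let $\mathcal E$ be $\bar p/(sp)$ times the sum of the last two terms. Its bound follows from Lemma \ref{lem:mob}(3), which gives $|\bar U\chi(z)|\leq s^{1/2}|p|e(z)/x$ and $|\bar V\chi(w)|\leq s^{1/2}|p|e(w)/y$.
\end{proof}

\section{Trace Class Membership}\label{sec:class}

A kernel has \emph{rank at most $d$} if it is a sum of $d$ products $u(z)v(w)$ with $u,v\in L^2_{\mathrm{loc}}(\bn)$. Each of $p$, $F$, $G$ has rank at most $n+1$. Hence the three kernels $B$ in Lemma \ref{lem:rep} have rank at most $(n+1)^2$.

\begin{prop}\label{prop:class}
Let $t\geq-1$ and $\alpha\geq0$. Let $\theta$ be a profile, and let $B$ have rank at most $d$, with $N_t(B,\alpha)<\infty$. Then $\Lambda[\theta,B,\alpha]$ is the form of a trace class operator on $\bert$, of trace norm at most $C(n,t,\alpha,\theta,d)\,N_t(B,\alpha)$.
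\end{prop}

\begin{proof}
Since $|p|^{t-1-n}=|p|^{\nu-2n-2}$ and $\nu>0$, Lemma \ref{lem:int} shows that the integral defining $\Lambda$ converges absolutely. We split it using the factor $\eta(4s-1)$, which is $0$ for $s\leq1/2$ and $1$ for $s\geq3/4$.

Consider first the part with $1-\eta(4s-1)$. The product $h_1(w)\overline{h_2(z)}=\la h_1,K_w\ra\la K_z,h_2\ra$ is the form of a rank one operator. Its trace norm is $(xy)^{-\nu/2}$, which is $\approx|p|^{-\nu}$ for $s\leq3/4$. By Lemma \ref{lem:int}, this part is a convergent Bochner integral in $\Sch^1$, of norm $\lesssim[\theta]_tN_t(B,\alpha)$.

In the other part insert $1=\sum\psi_Q$. Fix $Q$, put $\delta=\delta_Q$, and let $|B|\leq s^\alpha a(z)b(w)$ a.e.\ on $Q\times Q$. It suffices to show that the $Q$-th piece has trace norm $\lesssim\|a\|_Q\|b\|_Q$.

Choose $\tilde\theta\in\CC_c^\infty(\mathbb R)$ equal to $\eta(4s-1)\theta(s)(1-s)^{-t-1}s^{1-n-\alpha}$ on $(0,1)$. Choose $\tilde\psi\in\CC_c^\infty(\mathbb C\setminus\{0\})$ equal to $\psi(|X|)X^{-\nu}\bar X^{-2}$ for $\operatorname{Re}X\geq0$. The function
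\[
\Phi(X,Y)=\tilde\psi(X)\,\tilde\theta(1-Y/|X|^2)
\]
is smooth on $\mathbb C\times\mathbb R$ and does not depend on $Q$. We have $(1-s)^{t+1}p^{-n}\bar p^{\,t-1}=(xy)^{t+1}p^{-\nu}\bar p^{-2}$. So on $Q\times Q$ the kernel of the $Q$-th piece equals
\begin{equation}\label{eq:piece}
\delta^{t-n-1}\Big(\frac{xy}{\delta^2}\Big)^{\beta/2}1_{E_Q}(z)\,\Phi\Big(\frac p\delta,\frac{xy}{\delta^2}\Big)B_Q(z,w),\qquad B_Q=\Big(\frac{xy}{\delta^2}\Big)^{\gamma/2}B ,
\end{equation}
and it vanishes elsewhere. We estimate the factors in turn.

The kernel $B_Q$ defines an operator on $L^2(Q,m)$ of Hilbert--Schmidt norm at most $\delta^{n+1}\|a\|_Q\|b\|_Q$. This operator has rank at most $d$, as one sees by applying it to compactly supported functions. Therefore
\begin{equation}\label{eq:rank}
\|B_Q\|_{\Sch^1}\leq\sqrt d\,\delta^{n+1}\|a\|_Q\|b\|_Q .
\end{equation}

Next, rotate coordinates so that $Q$ has center $(1,0,\ldots,0)$. Put
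\[
Z=\big((1-z_1)/\delta,\ z_2/\sqrt\delta,\ \ldots,\ z_n/\sqrt\delta\big),
\]
and define $W$ from $w$ in the same way. For $z\in Q$ we have $|Z_1|<25$ and $\sum_{i\geq2}|Z_i|^2<50$. Moreover,
\[
p/\delta=Z_1+\bar W_1-\delta Z_1\bar W_1-\sum_{i\geq2}Z_i\bar W_i,
\]
and $x/\delta$, $y/\delta$ are the values of this polynomial at $(Z,Z)$ and $(W,W)$. After multiplication by a fixed cutoff, the factor $\Phi$ in \eqref{eq:piece} is thus a smooth function of $(Z,W)\in\mathbb R^{4n}$. Its support and each of its derivatives are bounded uniformly in $\delta\leq1$. By Fourier inversion, on $Q\times Q$,
\[
\Phi\Big(\frac p\delta,\frac{xy}{\delta^2}\Big)=\int_{\mathbb R^{4n}}e^{i\xi\cdot Z}e^{i\xi'\cdot W}\phi_\delta(\xi,\xi')\dd\xi\dd\xi',\qquad\|\phi_\delta\|_{L^1}\lesssim1 .
\]
Multiplying a kernel by functions of $z$ and of $w$ of modulus at most $1$ does not increase its trace norm. Hence the operator $T_Q$ with kernel $1_{E_Q}\Phi B_Q$ satisfies \eqref{eq:rank} up to a constant.

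Finally define $J:\bert\to L^2(Q,m)$ by $Jh=(x/\delta)^{\beta/2}h$. Then $\|J\|^2\lesssim\delta^{-t}$. This is immediate for $t>-1$. For $t=-1$ it follows from polar coordinates, because $Q\subset\{1-|z|<25\delta\}$. By \eqref{eq:piece}, the $Q$-th piece is the form of $\delta^{t-n-1}J^*T_QJ$. Its trace norm is
\[
\lesssim\delta^{t-n-1}\cdot\delta^{-t}\cdot\delta^{n+1}\|a\|_Q\|b\|_Q=\|a\|_Q\|b\|_Q ,
\]
as required.
\end{proof}

We recall two standard identities for $t>-1$. With $k_z=K_z/\|K_z\|$,
\begin{equation}\label{eq:HS}
\|H_g\|_{\Sch^2}^2=c_t\int_{\bn}\|H_gk_z\|^2\dd\tau(z),\qquad\|H_gk_z\|=\|(I-P)(g\circ\varphi_z)\| .
\end{equation}

\begin{proof}[{\bf Proof of Theorem \ref{thm:rough}}]
We split the symbols as in \cite{Lu,LL}. Let $r=1/8$. Take a lattice $\{z_k\}$ for which the balls $D(z_k,2r)$ have bounded overlap, and a smooth partition of unity $\{\phi_k\}$ subordinate to the balls $D(z_k,r)$, with $|\bp\phi_k|_*\lesssim1$. Let $h_k$ be the best holomorphic approximation to $g$ in $L^2(D(z_k,2r),\tau)$. Put $g_1=\sum\phi_kh_k$ and $g_2=g-g_1$. By the mean value inequality, $|h_k|\lesssim\|g\|_\infty$ on $D(z_k,r)$, so $g_1$ and $g_2$ are bounded.

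If $z\in D(z_k,2r)$, then $D(z_k,2r)\subset D(z,1/2)$, so the approximation error of $h_k$ is at most $O_g(z)$. If $z\in D(z_k,r)\cap D(z_l,r)$, the mean value inequality on $D(z,r)$ gives $|h_k(z)-h_l(z)|\lesssim O_g(z)$. Since $\bp g_1=\sum_k(h_k-h_l)\bp\phi_k$ and $g_2=\sum_k\phi_k(g-h_k)$, we obtain
\begin{equation}\label{eq:split}
|\bp g_1(z)|_*\lesssim O_g(z),\qquad\int_{D(z,r)}|g_2|^2\dd\tau\lesssim O_g(z)^2 .
\end{equation}
In particular $g_1\in W_t$.

By Lemma \ref{lem:mob}(1), the set $\bigcup_{z\in Q}D(z,r)$ lies in a box $Q'$ with $\delta_{Q'}\approx\delta_Q$. Each box occurs as $Q'$ for a bounded number of boxes $Q$. Integrating \eqref{eq:split} over $Q'$ gives
\[
\la|\bp g_1|_*\ra_Q+\la g_2\ra_Q\lesssim\la O_g\ra_{Q'} .
\]
Split $\bar f=\bar f_1+\bar f_2$ in the same way. Then
\[
S_t(f,g)=S_t(f_1,g_1)+S_t(f_2,g_1)+S_t(\bar g_2,\bar f_1)^*+T_{f_2}T_{g_2}-T_{f_2g_2} .
\]
To the first four terms apply parts (a), (b), (b) and (c) of Lemma \ref{lem:rep}, followed by Proposition \ref{prop:class}. By \eqref{eq:Bbound} and \eqref{eq:prod}, their trace norms are $\lesssim\sum_Q\la O_{\bar f}\ra_{Q'}\la O_g\ra_{Q'}$. For the last term, \eqref{eq:sum} gives
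\[
\|T_{f_2g_2}\|_{\Sch^1}\leq c_t\int_{\bn}|f_2g_2|\dd\tau\lesssim\sum_Q\la f_2\ra_Q\la g_2\ra_Q .
\]
This proves the upper bound.

If $f=\bar g$, then $\|S_t(f,g)\|_{\Sch^1}=\|H_g\|_{\Sch^2}^2$. The second identity in \eqref{eq:HS} gives $\|H_gk_z\|\gtrsim O_g(z)$. The first identity and \eqref{eq:sum} then give the lower bound.
\end{proof}

\section{The Trace Formulas}\label{sec:trace}

\begin{proof}[{\bf Proof of Theorem \ref{thm:general}}]
Lemma \ref{lem:rep}(a) and Proposition \ref{prop:class} give trace class membership and the norm estimate. By Lemma \ref{lem:int}, the integral in \eqref{eq:first} converges absolutely.

Let $\{e_\mu\}$ be the orthonormal basis of monomials. For $0<r<1$, the series
\[
\sum_\mu r^{|\mu|}e_\mu(w)\overline{e_\mu(z)}=(1-r\la w,z\ra)^{-\nu}
\]
converges uniformly. Hence
\[
\sum_\mu r^{|\mu|}\la S_t(f,g)e_\mu,e_\mu\ra=-\iint\Psi_t(s)\frac A{s^np^n\bar p^{\,1-t}(1-r\la w,z\ra)^\nu}\dd m(z,w).
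\]
Since $|1-r\la w,z\ra|\geq|p|/2$, we may let $r\to1$ by dominated convergence. This proves \eqref{eq:first}.

We turn to part (2). Lemma \ref{lem:conc} gives $\Gamma(f,g)\in L^1(\tau)$. Let $f,g\in\CC^2(\bn)$, and put
\[
\Psi^\sharp(s)=\int_s^1\Psi_t(u)\dd u,\qquad\Theta_\epsilon(s)=\int_s^1\frac{\eta(r/\epsilon)\Psi^\sharp(r)}{r(1-r)}\dd r .
\]
Then $\Theta_\epsilon$ is constant near $0$ and increases to $s^{n+1}\rho_{n,t}(s)$ as $\epsilon\downarrow0$. Also
\[
\big(s(1-s)\Theta_\epsilon'\big)'=\eta(s/\epsilon)\Psi_t(s)-\theta_\epsilon(s),\qquad\theta_\epsilon(s)=\epsilon^{-1}\eta'(s/\epsilon)\Psi^\sharp(s).
\]
The functions $\theta_\epsilon$ are nonnegative and supported in $[\epsilon,2\epsilon]$, and their integrals tend to $\Psi^\sharp(0)=n!\kappa_t/\pi^n$. Since $\Psi^\sharp(s)\lesssim(1-s)^{t+2}$, we have, uniformly in $\epsilon$,
\[
|\Theta_\epsilon'(s)|\lesssim s^{-1}(1-s)^{t+1},\qquad\Theta_\epsilon(s)\lesssim(1-s)^{t+2}\ln(e/s).
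\]

Let $R_k$ be the double integral in \eqref{eq:second}. It converges absolutely, because its integrand has compact support and is $O(|z-w|^{2-2n}\ln(e/s))$. Apply Lemma \ref{lem:levi} with $\chi=\chi_k$ and $\Theta=\Theta_\epsilon$. Let $\epsilon\to0$, using Lemma \ref{lem:conc} for the term with $\theta_\epsilon$. With $e_k=|\bp\chi_k|_*$, the result is
\begin{multline*}
\bigg|R_k+\iint\chi_k(z)\chi_k(w)\Psi_t(s)\frac A{s^np^n\bar p^{\,n+2}}\dd m(z,w)-\kappa_t\int_{\bn}\chi_k^2\,\Gamma(f,g)\dd\tau\bigg|\\
\lesssim\iint\big(e_k(z)+e_k(w)\big)\,s^{-1/2}(1-s)^{t+1}\frac{|A|}{s^n|p|^{2n+2}}\dd m(z,w).
\end{multline*}
By \eqref{eq:cut}, the functions $e_k$ are uniformly bounded and tend to $0$ pointwise. The rest of the last integrand is integrable by Lemma \ref{lem:int}. So the right side tends to $0$ as $k\to\infty$. Together with \eqref{eq:first}, this proves \eqref{eq:second}.

For part (3), call the given weight $t_0$. For $t\geq t_0$ we have $W_{t_0}\subset W_t$. We also have $N_t(A,1)<\infty$, because $\gamma$ increases with $t$ and $x/\delta_Q\leq50$ on $Q$. Thus \eqref{eq:first} holds for every $t\geq t_0$. By Lemma \ref{lem:psi}(1) and (3), as $t\to\infty$ the functions $t^{1-n}\Psi_t$ satisfy the assumptions of Lemma \ref{lem:conc} at the weight $t_0$, with
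\[
\ell=\frac{n!}{\pi^n}\lim_{t\to\infty}t^{1-n}\kappa_t=\frac{n!}{\pi^{2n}} .
\]
That lemma, with $\chi=1$, gives \eqref{eq:limit}.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:main}}]
We have $\CC^1(\overline{\bn})\subset W_t$ for every $t\geq-1$. On $Q\times Q$, inequality \eqref{eq:D} allows us to take both $a$ and $b$ equal to the constant $((100\delta_Q)^n\omega(100\delta_Q))^{1/2}$. Since $\|1\|_Q\approx1$ and there are $\lesssim2^{jn}$ boxes of size $2^{-j}$,
\[
N_t(A,1)\lesssim\sum_{j\geq0}\omega(100\cdot2^{-j})<\infty .
\]
Theorem \ref{thm:general} now applies.
\end{proof}

\section{Applications and Examples}\label{sec:app}

For $g\in L^\infty(\bn)$ let $E(g)=\int_{\bn}|\bp g|_*^2\dd\tau$, with $E(g)=\infty$ if $\bp g\notin L^2_{\mathrm{loc}}$. On the disk, $E(g)=\int_{\mathbb D}|\bp g|^2\dd m$.

\begin{cor}\label{cor:energy}
If $E(\bar f)$ and $E(g)$ are finite, the conclusions of Theorem \ref{thm:main} hold for every $t>-1$.
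\end{cor}

\begin{proof}
We have $\bar f,g\in W_t$. By \eqref{eq:Bbound}, \eqref{eq:prod}, the Cauchy--Schwarz inequality and \eqref{eq:sum}, $N_t(A,1)\lesssim E(\bar f)^{1/2}E(g)^{1/2}$. Apply Theorem \ref{thm:general}.
\end{proof}

The next statement was proved in \cite[Corollary 6.2]{TWZ} for $n=1$ and $g\in\CC^2(\overline{\mathbb D})$. It resembles the description of Sobolev spaces by Bourgain, Brezis and Mironescu \cite{BBM}.

\begin{cor}\label{cor:hankel}
For every $n\geq1$ and every $g\in L^\infty(\bn)$,
\[
\lim_{t\to\infty}t^{1-n}\|H_g^{(t)}\|_{\Sch^2}^2=\pi^{-n}E(g)\in[0,\infty].
\]
\end{cor}

\begin{proof}
If $E(g)<\infty$, apply Corollary \ref{cor:energy} with $f=\bar g$. It remains to show that a finite lower limit forces $E(g)<\infty$.

Let $g_t(z)=\int g\circ\varphi_z\dd\lambda_t$ be the Berezin transform. It commutes with automorphisms, so
\[
g_t(\varphi_z(a))=\int g(\varphi_z(\zeta))\,|k_a(\zeta)|^2\dd\lambda_t(\zeta).
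\]
Differentiating at $a=0$ gives
\[
|\bp g_t(z)|_*^2=\nu^2\sum_j\Big|\int g(\varphi_z(\zeta))\,\zeta_j\dd\lambda_t(\zeta)\Big|^2 .
\]
The functions $\sqrt\nu\,\bar\zeta_j$ are orthonormal and orthogonal to $\bert$. Bessel's inequality and \eqref{eq:HS} yield
\[
\|H^{(t)}_g\|_{\Sch^2}^2\geq\frac{c_t}\nu E(g_t),\qquad\frac{c_t}\nu\sim\frac{t^{n-1}}{\pi^n} .
\]
As $t\to\infty$, $g_t\to g$ boundedly at all Lebesgue points of $g$, and hence in distributions. If $E(g_t)$ is bounded along a sequence, weak compactness gives $E(g)<\infty$.
\end{proof}

The remaining two constructions use radial symbols $g=\phi(x)$. For $t>-1$, the operator $T_g$ acts on homogeneous polynomials of degree $k$ as the scalar $\mathbb E\,\phi(X_k)$. Here $X_k$ is a random variable on $(0,1)$ with density proportional to $x^t(1-x)^{k+n-1}$. The space of these polynomials has dimension $\approx(k+1)^{n-1}$.

\begin{proof}[{\bf Proof of Theorem \ref{thm:sharp}}]
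Let $g=\phi(x)$, where
\[
\phi(x)=\int_0^x(r/2)^{n/2-1}\omega(r/2)^{1/2}\dd r .
\]
As $n\geq2$, the derivative $\phi'$ is continuous and nondecreasing on $[0,\infty)$. So $g\in\CC^1(\overline{\bn})$, and $|\bp g|_*\leq x\phi'(x)$. By Lemma \ref{lem:mob}(1) and (3),
\[
|A|\leq s|p|^2\phi'(x)\phi'(y)\leq s|p|^2\phi'(2|p|)^2=s|p|^n\omega(|p|).
\]
In degree $k$, the eigenvalue of $-S_t(g,g)$ is the variance of $\phi(X_k)$. The variables $kX_k$ converge in law to a Gamma distribution with shape $t+1$. Hence, for large $k$, the events $X_k\leq1/k$ and $X_k\geq2/k$ have probabilities bounded below. The variance is therefore
\[
\gtrsim\big(\phi(2/k)-\phi(1/k)\big)^2\gtrsim k^{-n}\omega\big(1/(2k)\big).
\]
Counting multiplicities, the eigenvalues have a divergent sum, since $\sum_kk^{-1}\omega(1/(2k))=\infty$.
\end{proof}

Our last example shows that trace class membership can depend on the phase of $A$.

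\begin{exam}\label{ex:phase}
Let $t>-1$ and $f=x^{n/2}\exp(ix^{-1/4})$. Then $f,\bar f\in W_t$, and $f\in\CC^1(\overline{\bn})$ when $n\geq3$. The pairs $(f,f)$ and $(f,\bar f)$ have the same $|A|$. Nevertheless,
\[
S_t(f,f)\in\Sch^1,\qquad S_t(f,\bar f)\notin\Sch^1 .
\]
To see this, let $\phi(x)=x^a\exp(ibx^{-1/4})$ with $a>0$ and $b\neq0$ real. One integration by parts gives $\int_0^x\phi(r)r^t\dd r=O(x^{a+t+5/4})$. A second gives
\[
|\mathbb E\,\phi(X_k)|\lesssim k^{t+2}\int_0^1x^{a+t+5/4}(1-x)^{k+n-2}\dd x\lesssim k^{-a-1/4}\qquad(k\geq2).
\]
Hence $T_f\in\Sch^2$ and $T_{f^2}\in\Sch^1$. On the other hand, the eigenvalues of $T_{|f|^2}$ are $\mathbb E\,X_k^n\approx k^{-n}$, so $T_{|f|^2}\notin\Sch^1$.
\end{exam}

\end{document}
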